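\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teoprime}{Theorem 4.1$'$}
\theoremstyle{definition}
\newtheorem{conv}[teo]{Convention}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Hg}{\mathfrak{H}_g}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MT}{MT}
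\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\GSp}{GSp}

\title[Bi-$\oQ$-structures at CM points]{Bi-$\oQ$-structures at CM points: short proofs of the splitting and of the period formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Ullmo and Yafaev showed that the tangent space of a Shimura variety at a CM point is a direct sum of lines which are rational for both of its natural $\oQ$-structures. For $\mathbb{A}_g$ they found that the two structures differ on these lines by the numbers $\theta_j\theta_k/\pi$, where the $\theta_j$ are the holomorphic periods of the CM abelian variety.

We give short proofs of both results. The lines are the eigenlines of a single Hecke correspondence. The periods are read off from the pole of an explicit vector field, and Liouville's theorem takes the place of de Rham cohomology, the Gauss--Manin connection, the Kodaira--Spencer isomorphism and the reciprocity law.
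\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prologue and motivation}\label{SubsectionPrologue}
Write $\oQ\subset\CC$ for the field of algebraic numbers. Consider Legendre's curve $y^2=x(x-1)(x-\lambda)$, and let $\theta\cdot(\ZZ+\tau\ZZ)$, with $\operatorname{Im}\tau>0$, be the lattice of periods of $\dd x/y$. A formula going back to Jacobi reads
\begin{equation}\label{EqJacobi}
\frac{\dd\lambda}{\dd\tau}=\frac{\lambda(\lambda-1)}{4\pi i}\,\theta^2 .
\end{equation}
If the curve has complex multiplication, then $\lambda$ and $\tau$ are both algebraic. The vectors $\partial/\partial\lambda$ and $\partial/\partial\tau$ then give two notions of an algebraic tangent vector, which differ by the factor $\theta^2/\pi$. Gao, Ullmo and Yafaev \cite{GUY} extended this picture to Shimura varieties, as the basis of a conjectural approach to quadratic relations between CM periods. We reprove their two main theorems, after recalling their language.

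A \emph{$\oQ$-structure} on a finite-dimensional complex vector space $V$ is the $\oQ$-span of a basis. A \emph{bi-$\oQ$-structure} is a pair $(V_{\mathrm{ar}},V_{\mathrm{geo}})$ of $\oQ$-structures, called arithmetic and geometric. A line in $V$ is \emph{bi-$\oQ$} if it contains non-zero vectors $e\in V_{\mathrm{ar}}$ and $f\in V_{\mathrm{geo}}$. Its \emph{period} is the class $\alpha\in\CC^*/\oQ^*$ given by $f=\alpha e$, and such a line is denoted by $\CC(\alpha)$. One says that $V$ is \emph{split} if it is a direct sum of bi-$\oQ$-lines. The list of periods is then an invariant of $V$, because $\alpha$ occurs in it exactly $\dim_{\oQ}(V_{\mathrm{geo}}\cap\alpha V_{\mathrm{ar}})$ times.

\begin{conv}\label{ConvPeriods}
Let $A/\oQ$ be a CM abelian variety of dimension $g$, and choose a commutative semisimple subalgebra $E\subseteq\End(A)\otimes\QQ$ of dimension $2g$. (If no simple factor of $A$ is repeated, $E$ is the whole algebra.) Take a basis $\omega_1,\dots,\omega_g$ of the $\oQ$-space $H^0(A,\Omega^1_A)$ consisting of eigenforms for $E$, and let $\theta_j$ be a non-zero period of $\omega_j$. These numbers are the \emph{holomorphic periods} of $A$. Up to order and up to $\oQ^*$ they are independent of the choices; see \S\ref{SubsectionProofPeriods}.
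\end{conv}

\subsection{The bi-$\oQ$-structure at a special point}\label{SubsectionStatements}
Let $(\bG,X)$ be a connected Shimura datum, let $S=\Gamma\backslash X$ be an arithmetic quotient, and let $u\colon X\to S$ be the projection. We pass to a neat subgroup of finite index in $\Gamma$, so that $u$ is a local isomorphism. For the moduli space $\mathbb{A}_g$ of principally polarized abelian varieties this means adding a level structure, as in \cite[\S7.1]{GUY}.

Fix a special point $o\in X$ and put $[o]=u(o)$. Both $S$ and the compact dual $X^\vee\supseteq X$ have natural models over $\oQ$, in which $[o]$ and $o$ are rational points. Hence $T_oX$ carries
\begin{itemize}
\item the \emph{arithmetic $\oQ$-structure} $(\dd u)^{-1}(T_{[o]}S_{\oQ})$;
\item the \emph{geometric $\oQ$-structure} $T_oX^\vee_{\oQ}$.
\end{itemize}
The next two statements are \cite[Thm.~1.4 and Thm.~1.5]{GUY}.

\begin{teo}[Theorem~\ref{ThmSplit}]\label{ThmSplitIntro}
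For every connected Shimura datum and every special point $o$, the space $T_oX$ is a direct sum of bi-$\oQ$-lines.
\end{teo}

\begin{teo}[Theorem~\ref{ThmSiegel}]\label{ThmSiegelIntro}
Let $o$ be a CM point of the Siegel space $\Hg$, and let $\theta_1,\dots,\theta_g$ be the holomorphic periods of the corresponding abelian variety. Then
\[
T_o\Hg=\bigoplus_{1\le j\le k\le g}\CC\left(\frac{\theta_j\theta_k}{\pi}\right).
\]
\end{teo}

We also recover the refinements given in \cite{GUY}: the lines are root spaces, and in the Siegel case the decomposition is compatible with the Kodaira--Spencer map.

\subsection{The proofs and their relation to earlier work}
For Theorem~\ref{ThmSplitIntro} we keep the idea of \cite[\S5]{GUY} that a maximal torus fixing $o$ acts through Hecke correspondences. Differentiating a rational transformation at a CM point which it fixes is an older device of Shimura \cite{Sh75}. Our simplification is to use one element of the torus, chosen with simple eigenvalues. Its eigenlines are rational for every $\oQ$-structure that it preserves. Both structures are thus treated at once, and there is no need for the Cartan decomposition, a system of positive roots, or the Harish-Chandra realization.

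The larger saving is in Theorem~\ref{ThmSiegelIntro}, to which we know three earlier routes.
\begin{itemize}
\item The proof in \cite[\S\S6--7]{GUY} compares de Rham and Betti cohomology in families. It uses the Gauss--Manin connection, the Kodaira--Spencer isomorphism and the reciprocity law for differentials of the second kind. See \cite{Fo} for related computations.
\item Bertrand and Zudilin \cite[\S3, Rem.~2]{BZ} relate derivatives of modular functions to products of periods. They start from Shimura's algebraic differentials \cite[Thm.~30.3]{Sh98}, built from projective embeddings by theta functions, and use modular transformation laws and Fourier expansions.
\item One can appeal to an explicit formula for the Kodaira--Spencer map, as obtained by Guo \cite{Gu1,Gu2} following Yuan \cite{Yu}. This requires the identification of $H^1(A,\cO_A)$ with the Lie algebra of the dual abelian variety, and its computation in \v{C}ech cohomology.
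\end{itemize}

Our proof uses no cohomology, no dual abelian variety and no modular forms. A tangent vector $v=(v_{jk})$ to $\Hg$ lifts to the vector field
\begin{equation}\label{EqField}
\partial_v-\frac{1}{2\pi i}\sum_{j,k}v_{jk}\,\frac{\partial\log\vartheta}{\partial z_k}\,\frac{\partial}{\partial z_j}
\end{equation}
along a fibre of the universal abelian variety. Its pole on the theta divisor has coefficient $v/2\pi i$. Liouville's theorem shows that no other constant coefficient is possible. This characterizes $v/2\pi i$ in algebraic terms, so it is defined over $\oQ$ whenever $v$ is. The rest is linear algebra.

The field \eqref{EqField} is not new. For $g=1$ it goes back to Frobenius and Stickelberger \cite{FS}, and for Jacobians there is the theory of Buchstaber and Leykin; see \cite[\S9.2]{BEL}. In cohomological terms it expresses the relation between the Kodaira--Spencer class and the class of the polarization which underlies Welters' heat equations \cite{We} and the third route above. What we add is the observation that the uniqueness of the pole already gives the rationality statement.

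\subsection{Organization of the article}
The splitting is proved in \S\ref{SectionSplit}. In \S\ref{SectionArith} we determine the arithmetic structure at every algebraic point of the Siegel modular variety, CM or not. In \S\ref{SectionPeriods} we specialize to CM points and add the refinements. The standard facts that we use are stated where they are needed, and no result of \cite{GUY} is assumed.

\section{Bi-$\oQ$-spaces attached to Shimura varieties: the splitting}\label{SectionSplit}

This section proves Theorem~\ref{ThmSplitIntro} in the more precise form of \cite[Thm.~5.1$'$]{GUY}. Recall that $X$ is a $\bG(\RR)^+$-conjugacy class of morphisms $\mathbb{S}\to\bG_\RR$, and that $o$ is special when its Mumford--Tate group $\MT(o)$ is a torus. Let $\bT$ be a maximal torus of $\bG$, defined over $\QQ$ and containing $\MT(o)$. To obtain one, take a maximal torus of the centralizer of $\MT(o)$ defined over $\QQ$ \cite[18.2]{Bo}.

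\begin{teo}\label{ThmSplit}
The group $\bT(\QQ)$ acts on $T_oX$ and preserves both $\oQ$-structures. The weight spaces of $\bT$ in $T_oX$ are bi-$\oQ$-lines. In particular $T_oX$ is split.
\end{teo}

\subsection{The two models over $\oQ$}
We use the following properties of the models which define the two structures.

\begin{enumerate}
\item[(S1)] For $\Gamma$ neat, $\Gamma\backslash X$ is a smooth variety with a canonical model over $\oQ$, in which special points are rational. If $q\in\bG(\QQ)$ preserves $X$ and $\Gamma'$ is an arithmetic group with $q\Gamma'q^{-1}\subseteq\Gamma$, then the \'etale map $[q]\colon\Gamma'\backslash X\to\Gamma\backslash X$ induced by $q$ is defined over $\oQ$. See \cite[\S\S12--14]{Mi05} and \cite{Fa}.
\item[(S2)] The Borel embedding $X\to X^\vee$ is open and equivariant, and $X^\vee_{\oQ}=\bG_{\oQ}/P$, with $o$ as base point. Here $P$ is the parabolic subgroup attached to the Hodge cocharacter of $o$. Since this is a cocharacter of $\bT$, the group $P$ is defined over $\oQ$ and contains $\bT_{\oQ}$. See \cite[III.1]{Mi90}.
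\end{enumerate}

By (S1) with $q=1$, the arithmetic structure does not depend on $\Gamma$. By (S2), the geometric structure is $\Fg/\Fp$, where $\Fg=\Lie\bG_{\oQ}$ and $\Fp=\Lie P$.

\subsection{Proof of Theorem~\ref{ThmSplit}}
Let $t\in\bT(\QQ)$. It commutes with $o(\mathbb{S})$, so it fixes $o$ and preserves $X$. Its differential $\dd t$ at $o$ is induced by $\operatorname{Ad}(t)$, and therefore preserves the geometric structure $\Fg/\Fp$. The two \'etale maps
\[
[1],\,[t]\colon(\Gamma\cap t^{-1}\Gamma t)\backslash X\longrightarrow S
\]
send the class of $o$ to $[o]$, and $\dd u\circ\dd t\circ(\dd u)^{-1}=\dd[t]\circ(\dd[1])^{-1}$. By (S1), $\dd t$ preserves the arithmetic structure as well.

As $\bT(\QQ)$ is Zariski dense in $\bT$ \cite[18.3]{Bo}, we can choose $t$ at which the roots $\chi$ of $(\bG,\bT)$ take pairwise distinct values. Root spaces are lines \cite[13.18]{Bo}, so $t$ has simple eigenvalues $\chi(t)\in\oQ$ on $\Fg/\Lie\bT_{\oQ}$, and hence on its quotient $\Fg/\Fp$. Thus $T_oX$ is the direct sum of the eigenlines of $\dd t$, and these are the weight spaces of $\bT$.

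Each of these lines is the kernel of some $\dd t-\chi(t)$. In a basis of either structure this operator has entries in $\oQ$, so its kernel contains a non-zero vector of that structure. \qed

\section{The arithmetic $\oQ$-structure on the Siegel space}\label{SectionArith}

Here we describe the arithmetic structure in the Siegel case. Let $S=\Gamma(N)\backslash\Hg$ with $N\ge3$. In this section $o\in\Hg$ is \emph{any} point with $[o]\in S(\oQ)$, and $A/\oQ$ is the abelian variety parametrized by $[o]$. Thus $A(\CC)=\CC^g/(\ZZ^g+o\ZZ^g)$, and $\Lie A$ is a $\oQ$-structure on $\CC^g$.

We identify $\CC^g\otimes\CC^g$ with the space of $g\times g$ matrices by $x\otimes y=xy^\top$. Then $T_o\Hg$ is the space of symmetric tensors, and we identify it with $T_{[o]}S$ by $\dd u$. Let $\Sym^2\Lie A$ be the $\oQ$-space of symmetric tensors in $\Lie A\otimes_{\oQ}\Lie A$.

\begin{teo}\label{ThmArith}
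We have $T_{[o]}S_{\oQ}=2\pi i\cdot\Sym^2\Lie A$.
\end{teo}

\subsection{The universal abelian variety and the theta divisor}
We need three textbook facts.

\begin{enumerate}
\item[(A1)] The variety $S_{\oQ}$ carries a universal principally polarized abelian scheme $p\colon\cA\to S_{\oQ}$. Its pull-back to $\Hg$ is the quotient of $\CC^g\times\Hg$ by the maps
\begin{equation}\label{EqDeck}
(z,\tau)\longmapsto(z+m+\tau n,\ \tau),\qquad m,n\in\ZZ^g .
\end{equation}
See \cite[\S4]{De} and \cite[Ch.~8]{BL}.
\item[(A2)] The polarization of $A$ is represented by an effective divisor $\Theta$ defined over $\oQ$. The pull-back of $\Theta$ to $\CC^g$ is the divisor of a translate $\vartheta$ of Riemann's theta function. So, for some $z_0\in\CC^g$,
\[
\vartheta(z+m+on)=\exp\bigl(-\pi i\,n^\top on-2\pi i\,n^\top(z+z_0)\bigr)\,\vartheta(z).
\]
See \cite[Ch.~3 and Ch.~8]{BL}.
\item[(A3)] On a smooth complex projective variety, a meromorphic section of an algebraic vector bundle is rational, and it is regular wherever it is holomorphic. See \cite[Ch.~1, \S3]{GH}.
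\end{enumerate}

By (A2), the column vector $\zeta=\nabla\vartheta/\vartheta$ satisfies
\begin{equation}\label{EqZeta}
\zeta(z+m+on)=\zeta(z)-2\pi i\,n .
\end{equation}
This is the source of the factor $\pi$ in Theorem~\ref{ThmSiegelIntro}.

\subsection{Lifts of a tangent vector}
Let $\cE$ be the restriction to $A$ of the tangent bundle of the total space $\cA$. It contains the tangent bundle of $A$ as the kernel of $\dd p$. A \emph{lift} of $v\in T_o\Hg$ is a rational section $D$ of $\cE_\CC$ with $\dd p(D)=v$.

A tensor $M\in\CC^g\otimes\CC^g$ turns a $1$-form $\omega$ on $A_\CC$ into a vector field $M\omega$. The rule is $(x\otimes y)\omega=\omega(y)\,x$, with $x$ and $y$ viewed as invariant vector fields. Fix a Zariski open cover $(U_l)$ of $A$ and equations $s_l$ for $\Theta$ on $U_l$, all defined over $\oQ$. We say that a lift $D$ has \emph{polar tensor} $M$ if
\[
D+M\,\frac{\dd s_l}{s_l}\quad\text{is regular on }U_{l,\CC}\text{ for every }l.
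\]

\begin{lem}\label{LemKey}
The vector $v$ has a lift with polar tensor $M$ if and only if $v=2\pi i\,M$.
\end{lem}

\begin{proof}
The differential of \eqref{EqDeck} sends a tangent vector $(\xi,v)$ to $(\xi+vn,v)$. By (A1) and (A3), the lifts of $v$ therefore correspond to the meromorphic $\CC^g$-valued functions $\xi$ on $\CC^g$ with
\[
\xi(z+m+on)=\xi(z)+vn .
\]
Above $U_l$ the function $s_l/\vartheta$ is holomorphic and nowhere zero, so $\nabla s_l/s_l-\zeta$ is holomorphic there. Hence the lift has polar tensor $M$ exactly when $h=\xi+M\zeta$ is entire. By \eqref{EqZeta}, such a lift exists if and only if there is an entire map $h\colon\CC^g\to\CC^g$ with
\begin{equation}\label{EqH}
h(z+m+on)=h(z)+(v-2\pi i\,M)\,n\qquad\text{for all }m,n\in\ZZ^g .
\end{equation}

If $v=2\pi i\,M$, take $h=0$; this gives the field \eqref{EqField}. Conversely, suppose that $h$ satisfies \eqref{EqH}. Its partial derivatives are entire and periodic, hence constant by Liouville's theorem. So $h$ is affine. Being invariant under $\ZZ^g$, it is constant, and \eqref{EqH} gives $v=2\pi i\,M$.
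\end{proof}

\subsection{Proof of Theorem~\ref{ThmArith}}
Let $v\in T_{[o]}S_{\oQ}$ and put $M=v/2\pi i$. By Lemma~\ref{LemKey}, $v$ has a lift $D$ with polar tensor $M$.

Let $\sigma\in\Aut(\CC/\oQ)$. It acts on the rational sections of $\cE_\CC$. It also acts on tensors, through their coordinates in a basis of $\Lie A\otimes_{\oQ}\Lie A$. Since $p$, $v$ and the $s_l$ are defined over $\oQ$, the section $\sigma D$ is a lift of $v$ with polar tensor $\sigma M$. By Lemma~\ref{LemKey} again, $\sigma M=M$.

The fixed field of $\Aut(\CC/\oQ)$ is $\oQ$, so the symmetric tensor $M$ lies in $\Sym^2\Lie A$. Thus $T_{[o]}S_{\oQ}\subseteq2\pi i\cdot\Sym^2\Lie A$. Both sides have dimension $g(g+1)/2$ over $\oQ$, so they are equal. \qed

\begin{rem}
Legendre's family gives a check on the constant in Lemma~\ref{LemKey}. Take for $\Theta$ the point $(\lambda,0)$, with local equation $y$. The lift $D$ of $\partial/\partial\lambda$ with $Dx=0$ is regular away from $\Theta$, and $Dy=-x(x-1)/(2y)$. The invariant field $e=y\,\partial/\partial x=\theta^{-1}\partial/\partial z$ has $e(y)=\lambda(\lambda-1)/2$ at $\Theta$. So $D$ has polar tensor $\frac{2}{\lambda(\lambda-1)}\,e\otimes e$, and the equality $v=2\pi i\,M$ is Jacobi's formula \eqref{EqJacobi}.
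\end{rem}

\section{Periods at CM points of the Siegel space}\label{SectionPeriods}

We now deduce Theorem~\ref{ThmSiegelIntro}. Keep the notation of \S\ref{SectionArith}, suppose that $A$ has complex multiplication, and take $E$, $\omega_j$ and $\theta_j$ as in Convention~\ref{ConvPeriods}. Let $e_1,\dots,e_g$ be the basis of $\Lie A$ dual to $\omega_1,\dots,\omega_g$. For $x,y\in\CC^g$ write $x\cdot y=x\otimes y+y\otimes x$.

\begin{teo}\label{ThmSiegel}
The space $T_o\Hg$ is the direct sum of the lines $\CC\,e_j\cdot e_k$ for $1\le j\le k\le g$. The line $\CC\,e_j\cdot e_k$ is bi-$\oQ$, with period $\theta_j\theta_k/\pi$.
\end{teo}

\subsection{Proof of Theorem~\ref{ThmSiegel}}\label{SubsectionProofPeriods}
We begin with a classical remark on CM periods; compare \cite[Rem.~3.4]{Sh77}. View $\omega_j$ as a linear form on $\CC^g$, so that its periods are its values on $\Lambda=\ZZ^g+o\ZZ^g$. The $E$-module $\Lambda\otimes\QQ$ is faithful and has the same dimension as $E$, which is a product of fields. Hence it is generated by one element $\gamma$. Since $\omega_j$ is an eigenform with algebraic eigenvalues,
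\[
\omega_j(\Lambda)\subseteq\oQ\,\omega_j(\gamma)=\oQ\,\theta_j .
\]
So if $L$ is the invertible matrix with rows $\omega_j/\theta_j$, then $L$ and $Lo$ have algebraic entries. It follows that $o$ has algebraic entries, and that the columns
\[
f_j=\theta_je_j\qquad(1\le j\le g)
\]
of $L^{-1}$ form a basis of $\oQ^g=\oQ\Lambda$. In particular the bi-$\oQ$-structure $(\Lie A,\oQ\Lambda)$ on $\Lie A_\CC$ is split with periods $\theta_1,\dots,\theta_g$, which are therefore independent of all choices.

The compact dual of $\Hg$ is the Lagrangian Grassmannian. The Borel embedding is the restriction of the chart, defined over $\QQ$, which sends a symmetric matrix to its graph. So the geometric structure on $T_o\Hg$ consists of the symmetric matrices with algebraic entries, and it has the basis $(f_j\cdot f_k)_{j\le k}$. By Theorem~\ref{ThmArith}, the arithmetic structure has the basis $(2\pi i\,e_j\cdot e_k)_{j\le k}$. The theorem follows from
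\[
f_j\cdot f_k=\frac{\theta_j\theta_k}{2\pi i}\,\bigl(2\pi i\,e_j\cdot e_k\bigr).
\]
\qed

\subsection{In relation to the Kodaira--Spencer map and to the roots}
Both main theorems are now proved. It remains to recover the refinements \cite[Thm.~7.1$'$ and Thm.~7.4]{GUY}.

The Kodaira--Spencer class $\KS(v)\in H^1(A_\CC,T_A)=\Lie A_\CC\otimes H^1(A_\CC,\cO)$ is the class of the differences of local regular lifts of $v$. Up to sign, this agrees with the definition by the Gauss--Manin connection used in \cite{GUY}; see \cite[\S1.4]{Ka}. The differential of the polarization identifies $\Lie A$ with $H^1(A,\cO_A)$, so we regard $\KS(v)$ as a tensor in $\CC^g\otimes\CC^g$. The Tate twist $\CC(2\pi i)$ is $\CC$ with arithmetic generator $1$ and geometric generator $2\pi i$. Finally, $\nu$ denotes the similitude character of $\GSp_{2g}$.

\begin{teoprime}\leavevmode
\begin{enumerate}
\item[(i)] Up to a sign depending only on conventions, $\KS(v)=v/2\pi i$. Hence $\KS$ is an isomorphism of bi-$\oQ$-structures from $T_o\Hg\otimes\CC(2\pi i)$ to $\Sym^2\Lie A_\CC$.
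\item[(ii)] Let $\bT$ be a maximal torus of $\GSp_{2g}$, defined over $\QQ$ and containing $\MT(o)$. It acts on $\Lie A_\CC$, and $E$ can be chosen so that each $e_j$ is a weight vector, of weight $\epsilon_j$ say. The line $\CC\,e_j\cdot e_k$, of period $\theta_j\theta_k/\pi$, is then the root space of $\epsilon_j+\epsilon_k-\nu$.
\end{enumerate}
\end{teoprime}

On $\bT\cap\mathrm{Sp}_{2g}$ this root is $\epsilon_j+\epsilon_k$, which is how it is written in \cite{GUY}.

\begin{proof}
(i) Let $D$ be a lift of $v$ with polar tensor $M=v/2\pi i$. The sections $D+M\,\dd s_l/s_l$ are local regular lifts of $v$, so $\KS(v)$ is the class of the cocycle $M\,\dd\log(s_l/s_{l'})$.

Translation by $\varepsilon y$, where $y\in\Lie A$ and $\varepsilon^2=0$, multiplies the transition function $s_l/s_{l'}$ of $\cO(\Theta)$ by $1+\varepsilon\,\partial_y\log(s_l/s_{l'})$. So the differential of the polarization sends $y$ to the class of $\partial_y\log(s_l/s_{l'})$. Our identification therefore matches $x\otimes y$ with the class of $(x\otimes y)\,\dd\log(s_l/s_{l'})$, and $\KS(v)=M$.

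Thus $\KS$ sends the arithmetic basis $(2\pi i\,e_j\cdot e_k)$ of $T_o\Hg\otimes\CC(2\pi i)$ to $(e_j\cdot e_k)$, and its geometric basis $(2\pi i\,f_j\cdot f_k)$ to $(f_j\cdot f_k)$.

(ii) For $t=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\bT(\QQ)$ put $r(t)=a-oc$. The equation $(ao+b)(co+d)^{-1}=o$ can be rewritten as
\[
r(t)\begin{pmatrix}I_g&-o\end{pmatrix}=\begin{pmatrix}I_g&-o\end{pmatrix}t .
\]
So $r$ extends to a representation of $\bT_\CC$ on $\CC^g$, and $r(t)$ is an element of $\End(A)\otimes\QQ$ whose matrix on $\Lambda\otimes\QQ$ is $t$. The $2g$ weights of $\bT$ in the standard representation are distinct, and $\bT(\QQ)$ is Zariski dense. Hence the $r(t)$ span a commutative semisimple algebra of dimension $2g$, which we take for $E$. Then $r(t)e_j=\epsilon_j(t)e_j$ for characters $\epsilon_j$ of $\bT$.

The symplectic relations give $r(t)^\top(co+d)=\nu(t)I_g$. Differentiating $\tau\mapsto(a\tau+b)(c\tau+d)^{-1}$ at $o$, we find
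\[
\dd t(v)=(a-oc)\,v\,(co+d)^{-1}=\nu(t)^{-1}\,r(t)\,v\,r(t)^\top .
\]
So $\dd t$ multiplies $e_j\cdot e_k$ by $\epsilon_j(t)\epsilon_k(t)\nu(t)^{-1}$, as claimed.
\end{proof}

\begin{thebibliography}{GUY26}

\bibitem[BZ03]{BZ}
D.~Bertrand and W.~Zudilin, \emph{On the transcendence degree of the differential field generated by Siegel modular forms}, J. Reine Angew. Math. \textbf{554} (2003), 47--68. Cited from arXiv:math/0006176.

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Bor91]{Bo}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BEL12]{BEL}
V.~M.~Buchstaber, V.~Z.~Enolski and D.~V.~Leykin, \emph{Multi-dimensional sigma-functions}, arXiv:1208.0990.

\bibitem[Del71]{De}
P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp.~389, Lecture Notes in Math. \textbf{244}, Springer, 1971, 123--165.

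\bibitem[Fal84]{Fa}
G.~Faltings, \emph{Arithmetic varieties and rigidity}, S\'eminaire de th\'eorie des nombres, Paris 1982--83, Progr. Math. \textbf{51}, Birkh\"auser, 1984, 63--77.

\bibitem[Fon18]{Fo}
T.~J.~Fonseca, \emph{Higher Ramanujan equations and periods of abelian varieties}, arXiv:1807.11044.

\bibitem[FS1882]{FS}
G.~Frobenius and L.~Stickelberger, \emph{Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten}, J. Reine Angew. Math. \textbf{92} (1882), 311--327.

\bibitem[GUY26]{GUY}
Z.~Gao, E.~Ullmo and A.~Yafaev, \emph{Bi-$\oQ$-structures on Hermitian symmetric spaces and quadratic relations between CM periods}, Doc. Math. \textbf{31} (2026), 935--981. Cited from arXiv:2401.10488.

\bibitem[GH78]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Guo23]{Gu1}
Z.~Guo, \emph{Explicit Kodaira--Spencer map over Hilbert modular varieties}, arXiv:2308.06682.

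\bibitem[Guo26]{Gu2}
Z.~Guo, \emph{Explicit Kodaira--Spencer maps over PEL Shimura varieties}, arXiv:2604.17792.

\bibitem[Kat72]{Ka}
N.~M.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Mil90]{Mi90}
J.~S.~Milne, \emph{Canonical models of (mixed) Shimura varieties and automorphic vector bundles}, in: Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990, 283--414.

\bibitem[Mil05]{Mi05}
J.~S.~Milne, \emph{Introduction to Shimura varieties}, in: Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. \textbf{4}, Amer. Math. Soc., 2005, 265--378.

\bibitem[Shi75]{Sh75}
G.~Shimura, \emph{On some arithmetic properties of modular forms of one and several variables}, Ann. of Math. \textbf{102} (1975), 491--515.

\bibitem[Shi77]{Sh77}
G.~Shimura, \emph{On the derivatives of theta functions and modular forms}, Duke Math. J. \textbf{44} (1977), 365--387.

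\bibitem[Shi98]{Sh98}
G.~Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton Univ. Press, 1998.

\bibitem[Wel83]{We}
G.~E.~Welters, \emph{Polarized abelian varieties and the heat equations}, Compositio Math. \textbf{49} (1983), 173--194.

\bibitem[Yua22]{Yu}
X.~Yuan, \emph{Explicit Kodaira--Spencer map over Shimura curves}, preprint, 2022.

\end{thebibliography}

\end{document}
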